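\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}

\title{Finite induced-saturated hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph is $H$-induced-saturated if it has no induced copy of $H$, but gains one whenever an edge is added or deleted. Bonamy, Groenland, Johnston, Morrison and Scott proved that countable examples exist for every non-trivial graph $H$, although finite ones need not, and they conjectured that countable examples exist in every uniformity.

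We solve the finite problem for all $k\ge4$: every $k$-uniform $H$ with an edge and a non-edge has an induced-saturated hypergraph on every sufficiently large number $n$ of vertices. Moreover, this hypergraph gains a copy of $H$ after any non-empty set of changes with maximum codegree at most a certain threshold $n^{1-o(1)}$. Both the bound $k\geq 4$ and the exponent $1$ are best possible. The same conclusion holds for almost all graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H$ be a finite $k$-uniform hypergraph, or \emph{$k$-graph}. Call a $k$-graph \emph{$H$-free} if none of its induced subhypergraphs is isomorphic to $H$. An $H$-free $k$-graph $G$ with at least $k$ vertices is \emph{$H$-induced-saturated} if changing the status of any single $k$-set, from edge to non-edge or back, produces an induced copy of $H$. Such a $G$ is an isolated point in the space of $H$-free $k$-graphs. The basic question about this notion is the following.
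\begin{center}
For which $H$ is there a finite $H$-induced-saturated $k$-graph?
\end{center}
There is none when $H$ is complete or empty and has more than $k$ vertices.\footnote{Suppose that $H$ is complete. Deleting an edge cannot create $H$, so $G$ has no edges, and then adding one edge does not create $H$ either. The empty case follows by taking complements.} For graphs no complete answer is known, and there is a non-trivial exception: Martin and Smith~\cite{MS} showed that no finite graph is $P_4$-induced-saturated.

Bonamy, Groenland, Johnston, Morrison and Scott~\cite{BGJMS} removed such exceptions by allowing $G$ to be infinite. For each graph $H$ that is neither complete nor empty, they constructed a countable $H$-free graph that gains a copy of $H$ after any non-empty, locally finite set of changes. They conjectured that this statement about countable hosts remains true for $k$-graphs when $k\ge3$.

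We show that from uniformity four onwards the host can always be finite, and can still withstand a very large number of simultaneous changes. A \emph{perturbation} of $G$ is a $k$-graph $G'\ne G$ on the same vertex set. Its \emph{codegree} is the largest number of changed $k$-sets that contain a common $(k-1)$-set. We say that $G$ is \emph{$\Delta$-strongly $H$-induced-saturated} if $G$ is $H$-free and every perturbation of codegree at most $\Delta$ has an induced copy of $H$. Throughout the paper, we write
\[
\Delta_C(n)=n\exp\bigl(-C(\log\log n)^2\bigr).
\]
Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $k\ge4$, and let $H$ be a finite $k$-graph with an edge and a non-edge. There is a constant $C$ such that, for all sufficiently large $n$, some $k$-graph on $n$ vertices is $\Delta_C(n)$-strongly $H$-induced-saturated.
\end{theorem}

Every perturbation has codegree less than $n$, so the bound $\Delta_C(n)=n^{1-o(1)}$ is optimal up to the $o(1)$ term. Restricting attention to single changes gives a complete answer to the question above.

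\begin{corollary}\label{cor:main}
Let $k\ge4$, and let $H$ be a finite $k$-graph with more than $k$ vertices. A finite $H$-induced-saturated $k$-graph exists if and only if $H$ is neither complete nor empty.
\end{corollary}

The path $P_4$ shows that Corollary~\ref{cor:main} is false for $k=2$. It is also false for $k=3$, so four is exactly the uniformity at which the exceptions disappear.

\begin{theorem}\label{thm:three}
Let $T$ be the $3$-graph with four vertices and two edges. No finite $3$-graph is $T$-induced-saturated.
\end{theorem}

We do not obtain a full classification for $k=2$ or $k=3$, but the method applies to almost all $H$ in these uniformities too. For graphs, codegree is just maximum degree, and we get a finite, quantitative counterpart of the main theorem of~\cite{BGJMS}.

\begin{theorem}\label{thm:graphs}
Let $H$ be a finite graph. Suppose that $H$ or its complement is $3$-connected, is not complete, and has no independent cutset and no false twins. There is a constant $C$ such that, for all sufficiently large $n$, some graph on $n$ vertices is $\Delta_C(n)$-strongly $H$-induced-saturated.
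\end{theorem}

With high probability, a uniformly random graph on $h$ vertices has connectivity linear in $h$, independence number $O(\log h)$ and no twins, so it satisfies this hypothesis. So do all paths and cycles on at least six vertices, since their complements are $3$-connected, have independence number two and have no false twins.

Theorem~\ref{thm:main} is a special case of a result about colourings of $k$-sets, in which a perturbation may recolour $k$-sets arbitrarily. This result also shows that every finite $H$-free colouring extends to an isolated one.

\begin{theorem}\label{thm:colours}
Let $k\ge3$ and $r\ge2$, and let $H$ be an $r$-colouring of the $k$-subsets of a finite set that uses all $r$ colours. If $k=3$, assume that there is a colour $c$ such that every pair of vertices lies in a triple whose colour is not $c$. Let $F$ be any finite $H$-free $r$-colouring. There is a constant $C$ such that, for all sufficiently large $n$, some $r$-colouring on $n$ vertices contains $F$ and is $\Delta_C(n)$-strongly $H$-induced-saturated.
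\end{theorem}

\paragraph{Earlier work on finite hosts}
Finite induced-saturated graphs have mostly been constructed one family at a time. Behrens, Erbes, Santana, Yager and Yeager~\cite{BESYY} handled several families, among them the odd cycles of length at least five, and Axenovich and Csik\'os~\cite{AC} used products of cliques to handle various trees. Dvo\v{r}\'ak~\cite{Dvorak} settled the paths on at least six vertices, and Choi~\cite{Choi} recently completed the case of even cycles. Theorem~\ref{thm:graphs} strengthens these results for paths and cycles on at least six vertices. For each graph that it covers, it also answers Ueckerdt's question in~\cite{BGJMS} of whether single changes connect the $H$-free graphs on $[n]$: for large $n$, they do not.

Fan, Hajebi, Hajebi and Spirkl~\cite{FHHS} studied the one-sided problem in which only deletions are required to create $H$. Liu~\cite{Liu} solved it for every graph. We use Liu's theorem in the proof of Theorem~\ref{thm:graphs}, and nowhere else. We know of no earlier work on finite induced-saturated hypergraphs.

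\paragraph{Paper overview}
Section~\ref{sec:ideas} explains the construction informally, and Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:seeds} we solve the part of the problem that concerns edges. Section~\ref{sec:transfer} deals with the non-edges and completes the proofs of Theorems~\ref{thm:main}, \ref{thm:graphs} and~\ref{thm:colours}. We prove Theorem~\ref{thm:three} in Section~\ref{sec:three}, and end with some questions.

\section{Some proof ideas}\label{sec:ideas}

This section is only a guide, and nothing later depends on it.

\subsection{Covering hypergraphs and gluing}
Say that $H$ is \emph{covering} if every two of its vertices lie in an edge. When $k\ge4$, either $H$ or its complement is covering, because any two pairs of vertices lie in a common $k$-set.

For covering $H$, the fixing operations of~\cite{BGJMS} need no case analysis. To protect a $k$-set $Y$, we glue onto it a copy of $H$ in which the status of one $k$-set has been changed. No edge contains both a new vertex and an old vertex outside $Y$, so the gluing does not create $H$. However, each such gadget protects one $k$-set and introduces many more, and the process never ends. The whole difficulty lies in making it close up.

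\subsection{Seeds}
The edges are the easier part. Adapting a construction of Hodkinson and Otto~\cite{HO}, we find a finite $H$-free hypergraph $K$ in which every edge is already protected, as is one distinguished non-edge $X$. We call $K$ a \emph{seed}. If all our gadgets are copies of $K$, attached along $X$, then only non-edges ever require attention.

\subsection{Sharing gadgets}
A host on $n$ vertices has room for at most $n$ gadgets, and these must serve about $n^k$ non-edges. We therefore attach each gadget to $k$ large classes of vertices, whose union must contain no edge. A single gadget then protects all transversals of its classes.

Our vertices are binary words of length $L$, and each class is defined by fixing a few bits. Part of each word spells out the classes of the gadget to which that word belongs. This is circular, but there is enough room for it. If a word lies outside a class, then a single violated condition proves it, and naming that condition takes only $O(\log L)$ bits. As a result, each non-edge lies in an edge-free union of classes that can be described with $O(\log^2L)$ bits, far fewer than the $L$ available.

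\subsection{Levels}
In an infinite construction, one rules out a copy of $H$ by examining the last gadget that it meets. Our gadgets cannot be ordered in this way, since every gadget has others attached to it. It is enough, though, that any $|V(H)|$ gadgets contain a last one. We arrange this by giving each gadget a level in a finite digraph that has no short directed cycles, but in which any $k$ vertices have a common out-neighbour.

\section{Notation and definitions}\label{sec:notation}

From now on all structures are finite. We write $[m]=\{1,\dots,m\}$, and $h$ always denotes the number of vertices of $H$.

\paragraph{Colourings}
Fix $k\ge2$ and $r\ge2$. A \emph{colouring} $G$ has a vertex set $V(G)$ and assigns a colour $G(Y)\in\{0,\dots,r-1\}$ to each $k$-subset $Y$ of $V(G)$. The $k$-sets of colour $0$ are \emph{non-edges} and the others are \emph{edges}, so a $k$-graph is a colouring with $r=2$. We write $G[S]$ for the restriction of $G$ to $S\subseteq V(G)$. We say that $G$ \emph{contains} $H$ if some $G[S]$ is isomorphic to $H$ by a colour-preserving bijection, and that $G$ is \emph{$H$-free} otherwise. Perturbations and strong saturation are defined as in the introduction, where a $k$-set counts as changed if its colour is different.

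\paragraph{Covering colourings, cutsets and twins}
A colouring is \emph{covering} if every two vertices lie in a common edge. In a graph, an \emph{independent cutset} is an independent set, possibly empty, whose deletion leaves a disconnected graph. Two distinct vertices of a graph are \emph{false twins} if they have the same open neighbourhood.

\paragraph{Critical sets and seeds}
Let $K$ be $H$-free. A $k$-set $Y$ of $K$ is \emph{critical} if, for each colour $c\ne K(Y)$, recolouring $Y$ with $c$ creates a copy of $H$. This copy necessarily contains $Y$. A \emph{seed} for $H$ is an $H$-free colouring $K$ with a distinguished non-edge $X$, its \emph{root}, such that $X$ and all edges of $K$ are critical.

\paragraph{Blow-ups}
Let $\pi:V(G)\to V(K)$ be any map. We call $G$ a \emph{blow-up of $K$ via $\pi$} if $G(Y)=K(\pi(Y))$ for every $k$-set $Y$ on which $\pi$ is injective, and $G(Y)=0$ for every other $k$-set $Y$.

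\section{Constructing seeds}\label{sec:seeds}

The hypothesis $k\ge4$ is used only in the next lemma.

\begin{lemma}\label{lem:cover}
Under the hypotheses of Theorem~\ref{thm:colours}, the colours can be renamed so that $H$ is covering.
\end{lemma}
\begin{proof}
For $k=3$ this is assumed, so let $k\ge4$. Call a colour $c$ \emph{bad} if there is a pair of vertices such that all $k$-sets containing the pair have colour $c$. Any two pairs lie in a common $k$-set, so at most one colour is bad. As $r\ge2$, we may give the name $0$ to a colour that is not bad.
\end{proof}

We obtain a seed by lifting a random colouring in such a way that its copies of $H$ do not lift. The pigeonhole device that achieves this comes from the conformal covers of Hodkinson and Otto~\cite{HO}.

\begin{lemma}\label{lem:seed}
Let $H$ be a covering colouring that uses all $r$ colours, and let $F$ be $H$-free. Then $H$ has a seed that contains $F$.
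\end{lemma}
\begin{proof}
Note that $h>k$, since $H$ uses at least two colours. We first find a colouring $B$ that contains $F$, has a non-edge, and has the following property.
\begin{itemize}
\item[$(\ast)$] For each $k$-set $Y$ and each colour $c\ne B(Y)$, there is an $h$-set $Z\supseteq Y$ such that recolouring $Y$ with $c$ turns $B[Z]$ into a copy of $H$.
\end{itemize}
Colour the $k$-subsets of $[N]$ independently and uniformly at random. As $N\to\infty$, the result contains $F$ and has a non-edge with high probability. Given $Y$ and $c$, take $\lfloor(N-k)/(h-k)\rfloor$ disjoint $(h-k)$-sets outside $Y$. Since $H$ has a $k$-set of colour $c$, each of these extends $Y$ to a suitable $Z$ with probability at least $r^{-\binom hk}$, independently of the others. A union bound over the at most $rN^k$ choices of $Y$ and $c$ shows that $(\ast)$ holds with high probability.

Let $\cU$ be the family of $h$-sets $U$ with $B[U]\cong H$. The vertices of $K$ are the pairs $(v,\chi)$ with $v\in V(B)$ and $\chi:\cU\to[h-1]$, and we say that $(v,\chi)$ \emph{lies over} $v$. Two vertices $(v,\chi)$ and $(v',\chi')$ are \emph{compatible} if $v\ne v'$ and $\chi(U)\ne\chi'(U)$ for all $U\in\cU$ that contain both $v$ and $v'$. A set is compatible if its vertices are pairwise compatible. A compatible $k$-set receives the colour of the $k$-set of $B$ that it lies over, and all other $k$-sets receive colour $0$.

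Suppose that $K[S]\cong H$. Every two vertices of $S$ lie in an edge, so $S$ is compatible. Hence $S$ lies over some $U\in\cU$. The $h$ values $\chi(U)$ with $(v,\chi)\in S$ are then distinct elements of $[h-1]$, which is impossible. Thus $K$ is $H$-free.

Next, suppose that $B[Z]$ is $H$-free. Then every compatible set lying over a subset of $Z$ extends to a compatible set lying over $Z$. Indeed, each $U\in\cU$ has $|U\cap Z|\le h-1$, so the distinct values already assigned to $U$ on part of $U\cap Z$ can be extended to distinct values on all of $U\cap Z$. The choices for different $U$ do not interact.

Applying this to the empty set shows that $K$ contains $F$, and that $K$ has a compatible non-edge $X$. For a set $Z$ given by $(\ast)$, the colourings $B[Z]$ and $H$ have different numbers of $k$-sets of colour $c$, so $B[Z]$ is $H$-free. The extension property therefore shows that every compatible $k$-set is critical. This includes $X$ and all edges of $K$.
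\end{proof}

For graphs we can take the critical edges from the following theorem.

\begin{theorem}[Liu~\cite{Liu}]\label{thm:liu}
For every finite graph $H$ that is not complete, there is a finite $H$-free graph $J$ with at least one edge such that deleting any edge of $J$ creates an induced copy of $H$.
\end{theorem}

\begin{lemma}\label{lem:graphseed}
Every $3$-connected graph $H$ that is not complete has a seed.
\end{lemma}
\begin{proof}
Let $e$ be an edge of $H$, and let $J$ be as in Theorem~\ref{thm:liu}. Starting from $H-e$, glue a new copy of $J$ onto each edge of $H-e$, identifying that edge with an edge of $J$. Each step glues two $H$-free graphs along two vertices. A copy of $H$ that is not contained in either of them would have a cutset of size at most two, so the resulting graph $K$ is $H$-free. Each edge of $K$ lies in an induced copy of $J$ and is therefore critical. The two ends of $e$ form a critical non-edge.
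\end{proof}

\section{From a seed to a saturated colouring}\label{sec:transfer}

This section contains the main construction, which proves the following result.

\begin{theorem}\label{thm:transfer}
Let $H$ be a colouring with $h>k$ that satisfies one of the following.
\begin{enumerate}[label=(\alph*)]
\item $H$ is covering.
\item $H$ is a graph with no independent cutset and no false twins.
\end{enumerate}
Let $K$ be a seed for $H$. There is a constant $C$ such that, for all sufficiently large $n$, some colouring on $n$ vertices contains $K$ and is $\Delta_C(n)$-strongly $H$-induced-saturated.
\end{theorem}

Fix $H$ and $K$ as in the theorem. Let $X=\{x_1,\dots,x_k\}$ be the root of $K$, and let $I=V(K)\setminus X$. Since $X$ is critical and $h>k$, the set $I$ is non-empty. Implicit constants may depend on $H$ and $K$.

\subsection{Levels}

The existence of the following digraphs is due to Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{AHLNVW}. We include a direct construction.

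\begin{lemma}\label{lem:levels}
There is a non-empty finite digraph $D$ that has no closed directed walk of length $1,\dots,h$, and in which any $k$ vertices, not necessarily distinct, have a common out-neighbour.
\end{lemma}
\begin{proof}
Let $\Omega$ be a finite set with more than $k+k^2+\dots+k^h$ elements. The vertices of $D$ are the sequences $(A_0,\dots,A_h)$ of subsets of $\Omega$ such that $|A_j|\le k^j$ for all $j$, and $A_0$ is a singleton disjoint from $A_1\cup\dots\cup A_h$. There is an arc from $(A_j)$ to $(A'_j)$ if $A_j\subseteq A'_{j+1}$ for all $0\le j<h$.

A closed walk of length $\ell\in[h]$ through $(A_j)$ would give $A_0\subseteq A_\ell$, which is not allowed. Given $k$ vertices, let $A'_{j+1}$ be the union of their sets with index $j$, for $0\le j<h$. Then $|A'_{j+1}|\le k^{j+1}$, so there is a singleton $A'_0$ disjoint from all these sets. This gives a common out-neighbour.
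\end{proof}

We call the vertices of $D$ \emph{levels}, and write $\mu\to\nu$ for an arc of $D$. As $h\ge3$, there are no loops or $2$-cycles.

\subsection{Words and gadgets}

Choose $a\ge1$ with $2^a\ge\max(|V(D)|,|I|)$, and fix surjections from $\{0,1\}^a$ onto $V(D)$ and onto $I$. For a positive integer $b$, put
\[
L=2^{b-1},\qquad t=2a+k+k^2(b+1),\qquad m=ktb,\qquad s=L-2a-m.
\]
Given a large $n$, take the least $b$ for which $s\ge\log_2n$. Then $b=O(\log\log n)$, and so
\begin{equation}\label{eq:size}
t+2a+m=O\bigl((\log\log n)^2\bigr).
\end{equation}

A \emph{word} is an element of $\{0,1\}^L$. We divide each word into four consecutive fields: the \emph{level field} of length $a$, the \emph{code} of length $m$, the \emph{role field} of length $a$, and the \emph{index} of length $s$. Through the two surjections, a word $w$ has a \emph{level} $\lambda(w)\in V(D)$ and a \emph{role} $\rho(w)\in I$.

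A \emph{condition} is a pair $(p,v)\in[L]\times\{0,1\}$, and a word \emph{satisfies} it if its $p$th bit is $v$. There are $2^b$ conditions, and we identify them with the binary blocks of length $b$. We read a code as $k$ lists, each consisting of $t$ conditions.

A \emph{gadget} $g$ is a choice of level field and code. It has a level $\lambda(g)$ and determines the following sets of words:
\begin{itemize}
\item $A(g)$ is the set of words whose first two fields are $g$;
\item for $j\in[k]$, the \emph{class} $C_j(g)$ is the set of words that satisfy all conditions in the $j$th list of $g$;
\item $C(g)=C_1(g)\cup\dots\cup C_k(g)$.
\end{itemize}
Every word $w$ lies in $A(g)$ for exactly one gadget $g$, which we denote by $g(w)$.

Call $g$ \emph{proper} if its classes are pairwise disjoint and $\lambda(w)\to\lambda(g)$ for all $w\in C(g)$. In this case $A(g)$ is disjoint from $C(g)$, and we define $\pi_g:A(g)\cup C(g)\to V(K)$ by
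\[
\pi_g(w)=\begin{cases}\rho(w)&\text{if }w\in A(g),\\ x_j&\text{if }w\in C_j(g).\end{cases}
\]

We now define a colouring $\Gamma$ whose vertices are the words $w$ for which $g(w)$ is proper. A proper gadget $g$ \emph{governs} a $k$-set $Y$ if $Y\subseteq A(g)\cup C(g)$ and $Y$ meets $A(g)$. If distinct gadgets $g$ and $g'$ both governed $Y$, then $A(g)$ would meet $C(g')$ and $A(g')$ would meet $C(g)$. This would give $\lambda(g)\to\lambda(g')\to\lambda(g)$. Hence at most one gadget governs $Y$, and we may set
\[
\Gamma(Y)=\begin{cases}K(\pi_g(Y))&\text{if $g$ governs $Y$ and $\pi_g$ is injective on $Y$},\\0&\text{if there is no such $g$.}\end{cases}
\]

Finally, call a gadget $g$ \emph{good} if it is proper and $C(g)$ contains no edge of $\Gamma$.

\begin{lemma}\label{lem:blowup}
If $g$ is good, then the restriction of $\Gamma$ to its vertices in $A(g)\cup C(g)$ is a blow-up of $K$ via $\pi_g$.
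\end{lemma}
\begin{proof}
Let $Y$ be a $k$-set of such vertices. If $Y$ meets $A(g)$, then $g$ governs $Y$, and $Y$ has the required colour by definition. Otherwise $Y\subseteq C(g)$, so $\Gamma(Y)=0$. This is again the required colour, since $\pi_g(Y)\subseteq X$ and $K(X)=0$.
\end{proof}

\subsection{A gadget for every non-edge}

The next lemma is the step that allows the construction to close up.

\begin{lemma}\label{lem:gadget}
For every non-edge $Y=\{y_1,\dots,y_k\}$ of $\Gamma$, there is a good gadget $g$ with $y_j\in C_j(g)$ for all $j\in[k]$.
\end{lemma}
\begin{proof}
Write $g_i=g(y_i)$. We build sets of positions $P_1,\dots,P_k\subseteq[L]$ in three steps.
\begin{enumerate}[label=(\roman*)]
\item Put all positions of the level field and of the role field into every $P_j$.
\item For each $i<j$, choose a position at which $y_i$ and $y_j$ differ, and put it into both $P_i$ and $P_j$. If $g_i\ne g_j$, choose this position within the first two fields.
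\item For each ordered pair $i\ne j$ and each $\ell\in[k]$ with $y_j\notin C_\ell(g_i)$, choose a condition $(p,v)$ in the $\ell$th list of $g_i$ that $y_j$ does not satisfy. Put $p$ into $P_j$. Put into $P_i$ the $b$ positions of the block in which this entry of the list is written.
\end{enumerate}
Each $P_j$ has at most $2a+k+k^2(b+1)=t$ elements. Let $Q_j$ be the set of words that agree with $y_j$ on $P_j$. By (ii), the sets $Q_j$ are pairwise disjoint. By (i), every word in $Q_j$ has the same level and role as $y_j$.

Let $g$ be a gadget whose level is a common out-neighbour of $\lambda(y_1),\dots,\lambda(y_k)$ and whose $j$th list consists of the conditions defining $Q_j$, with repetitions if there are fewer than $t$. Then $C_j(g)=Q_j$ for each $j$, and $g$ is proper. It remains to show that $Q_1\cup\dots\cup Q_k$ contains no edge of $\Gamma$.

\medskip\noindent
\emph{Claim. Let $w\in Q_i$, and suppose that $g'=g(w)$ is proper. If $w'\in Q_j$ and $\pi_{g'}(w')$ is defined, then $\pi_{g_i}(y_j)$ is defined and equals $\pi_{g'}(w')$.}
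\medskip

Suppose first that $w'\in A(g')$. Then $w$ and $w'$ agree in the first two fields, so $g_i=g_j$ by (ii). Hence $\pi_{g_i}(y_j)=\rho(y_j)=\rho(w')=\pi_{g'}(w')$.

Now suppose that $w'\in C_\ell(g')$. Then $\lambda(w')\to\lambda(w)$, so these levels are different and $i\ne j$. If $y_j\notin C_\ell(g_i)$, consider the condition $(p,v)$ chosen in (iii). Since $w$ agrees with $y_i$ on the block holding this condition, it also occurs in the $\ell$th list of $g'$. Since $w'$ agrees with $y_j$ at position $p$, the word $w'$ does not satisfy it. This contradicts $w'\in C_\ell(g')$. Hence $y_j\in C_\ell(g_i)$, and both values equal $x_\ell$. This proves the claim.

Suppose now that $Z\subseteq Q_1\cup\dots\cup Q_k$ is an edge of $\Gamma$. Let $g'$ be the gadget that governs $Z$. Choose $w\in Z\cap A(g')$, say with $w\in Q_i$. By the claim, $\pi_{g'}$ sends each word of $Z\cap Q_j$ to $\pi_{g_i}(y_j)$. As $\pi_{g'}$ is injective on $Z$, the set $Z$ has exactly one word in each $Q_j$. It follows that $g_i$ governs $Y$ and that $\pi_{g_i}(Y)=\pi_{g'}(Z)$. Therefore $\Gamma(Y)=\Gamma(Z)\ne0$, contrary to the choice of $Y$.
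\end{proof}

\subsection{There is no copy of \texorpdfstring{$H$}{H}}

\begin{lemma}\label{lem:free}
The restriction of $\Gamma$ to the words whose gadgets are good is $H$-free.
\end{lemma}
\begin{proof}
Suppose that $S$ is a set of such words with $\Gamma[S]\cong H$. At most $h$ levels occur in $S$, so by Lemma~\ref{lem:levels} one of them has no out-neighbour among these levels. Let $g$ be the gadget of a word in $S$ with this level, and partition $S$ into
\[
P=S\cap A(g),\qquad R=S\cap C(g),\qquad O=S\setminus(P\cup R).
\]
Note that $P\neq\emptyset$.

Let $Y\subseteq S$ be an edge that meets $P$, and let $g'$ be the gadget that governs it. The level $\lambda(g')$ occurs in $S$. If $g'\ne g$, then $Y\cap P\subseteq C(g')$, so $\lambda(g)\to\lambda(g')$, contrary to the choice of $g$. Thus $g'=g$ and $Y\subseteq P\cup R$. In other words, no edge of $\Gamma[S]$ meets both $P$ and $O$.

We deduce that $O=\emptyset$. In case (a), this holds because every two vertices of $S$ lie in an edge of $\Gamma[S]$. In case (b), the set $R$ is independent because $g$ is good, and it would be a cutset if $O$ were non-empty.

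By Lemma~\ref{lem:blowup}, $\Gamma[S]$ is now a blow-up of $K$ via $\pi_g$. Two vertices of $S$ with the same image would lie in no common edge of $\Gamma[S]$, and in the case of graphs they would be false twins. So in both cases $\pi_g$ is injective on $S$. But then $K$ contains $H$, a contradiction.
\end{proof}

\subsection{Choosing the vertex set}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For each non-edge $Y$ of $\Gamma$, fix a good gadget $\gamma(Y)$ given by Lemma~\ref{lem:gadget}. For a set $\cG$ of good gadgets, define
\[
W(\cG)=\bigcup_{g\in\cG}A(g),\qquad \cG'=\{\gamma(Y):Y\subseteq W(\cG)\text{ is a non-edge of }\Gamma\}.
\]
If $\cG$ is non-empty then so is $\cG'$, since $k$ vertices that differ only in their indices form a non-edge. The set $\cG_0$ of all good gadgets is non-empty, because a gadget whose lists each contain two contradictory conditions is good. The map $\cG\mapsto\cG'$ preserves inclusion, and $\cG_0'\subseteq\cG_0$. Iterating it from $\cG_0$, we reach a non-empty set $\cG$ with $\cG'=\cG$. Put $W=W(\cG)$, so that $n\le2^s\le|W|\le2^L$.

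A \emph{fibre} is a set of the form $W\cap\pi_g^{-1}(u)$ with $g\in\cG$ and $u\in V(K)$. We claim that each fibre has at least $2^{s-t}$ elements. If $u\in I$, this holds because the index of a word in $A(g)$ is arbitrary. If $u=x_j$, we use that $g=\gamma(Y)$ for some $Y\subseteq W$, so that $C_j(g)$ contains a word of $W$. At least $s-t$ bits of its index are not mentioned in the $j$th list of $g$, and these can be changed freely without leaving $W\cap C_j(g)$. Thus every fibre has at least $\delta|W|$ elements, where
\[
\delta=2^{s-t-L}=2^{-(t+2a+m)}.
\]

Let $V$ be a uniformly random $n$-subset of $W$. The number of elements of $V$ in a given fibre is hypergeometric, with mean at least $\delta n$ and variance at most its mean. By Chebyshev's inequality, it is less than $\delta n/2$ with probability at most $4/(\delta n)$. By~\eqref{eq:size}, we have $\delta n=n^{1-o(1)}$, while there are at most $2^{a+m}|V(K)|=n^{o(1)}$ fibres. So for large $n$ we can choose $V$ to have at least $\delta n/2$ elements in every fibre.

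Let $G=\Gamma[V]$. By Lemma~\ref{lem:free}, $G$ is $H$-free. By Lemma~\ref{lem:blowup}, $G$ contains $K$, since we may take one vertex from each fibre of any $g\in\cG$. Using~\eqref{eq:size} again, choose a constant $C$ such that $2^h\Delta_C(n)<\delta n/2$ for all large $n$.

Let $G^*$ be a perturbation of $G$ with codegree at most $\Delta_C(n)$, and let $Y$ be a changed $k$-set. If $Y$ is an edge of $G$, let $g$ be the gadget that governs it, and otherwise let $g=\gamma(Y)$. In both cases $g\in\cG$, the map $\pi_g$ is injective on $Y$, and $\pi_g(Y)$ is an edge of $K$ or the root of $K$. So $\pi_g(Y)$ is critical, and it has colour $G(Y)$. Hence there is a set $U$ with $\pi_g(Y)\subseteq U\subseteq V(K)$ such that recolouring $\pi_g(Y)$ with $G^*(Y)$ turns $K[U]$ into a copy of $H$.

Starting from $Y$, we add one vertex of $V\cap\pi_g^{-1}(u)$ for each $u\in U\setminus\pi_g(Y)$ in turn. We choose each new vertex so that it forms no changed $k$-set with vertices chosen earlier. The earlier vertices have at most $2^h$ subsets of size $k-1$, and each of these rules out at most $\Delta_C(n)$ candidates, so a choice is always available. In the resulting $h$-set $S$, the only changed $k$-set is $Y$. By Lemma~\ref{lem:blowup}, $\pi_g$ is an isomorphism from $G[S]$ to $K[U]$. Therefore $G^*[S]\cong H$, as required.
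\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:graphs} and~\ref{thm:colours}}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:colours}]
Renaming the colours does not affect the conclusion of Theorem~\ref{thm:colours}, so by Lemma~\ref{lem:cover} we may assume that $H$ is covering. Lemma~\ref{lem:seed} provides a seed that contains $F$, and we apply case (a) of Theorem~\ref{thm:transfer}. Theorem~\ref{thm:main} is the special case with $k\ge4$, $r=2$ and $F$ a single vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The conclusion is unaffected by complementing both $H$ and the host, so we may assume that $H$ itself has the stated properties. Lemma~\ref{lem:graphseed} provides a seed, and we apply case (b) of Theorem~\ref{thm:transfer}.
\end{proof}

\section{An exception in uniformity three}\label{sec:three}

A $3$-graph is $T$-free precisely when no four of its vertices span exactly two edges, a property that is preserved by complementation. We show that such $3$-graphs decompose in much the same way as $P_4$-free graphs. We use Seinsche's theorem~\cite{Seinsche} that if a finite $P_4$-free graph has at least two vertices, then it or its complement is disconnected.

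\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $G$ be a finite $T$-free $3$-graph with at least three vertices. Call a set $S\subseteq V(G)$ \emph{uniform} if, for each vertex $w\notin S$, the triples consisting of $w$ and two vertices of $S$ are either all edges or all non-edges. The set $V(G)$ is uniform, so we may choose a minimal uniform set $S$ with $|S|\ge3$.

If $|S|=3$, then in each $4$-set containing $S$ the other three triples have the same status. Changing the status of $S$ therefore does not create $T$, and $G$ is not $T$-induced-saturated. We finish by showing that $|S|\ge4$ is impossible.

Suppose that $|S|\ge4$. Fix $z\in S$, and let $\Lambda$ be the graph on $S\setminus\{z\}$ in which $uv$ is an edge when $zuv$ is an edge of $G$. By considering the $4$-sets that contain $z$, we obtain two facts about triples in $S\setminus\{z\}$.
\begin{enumerate}[label=(\roman*)]
\item A triple that spans exactly one edge of $\Lambda$ is a non-edge of $G$.
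\item A triple that spans exactly two edges of $\Lambda$ is an edge of $G$.
\end{enumerate}
If $v_1v_2v_3v_4$ were an induced path in $\Lambda$, then by (i) and (ii) its vertices would span exactly the two edges $v_1v_2v_3$ and $v_2v_3v_4$ of $G$. Hence $\Lambda$ is $P_4$-free. Complementing $G$ if necessary, we may assume that $\Lambda$ is disconnected.

Let $M$ be the vertex set of a component of $\Lambda$, and let $w\in S\setminus(M\cup\{z\})$. We claim that $w$ forms no edge of $G$ with two vertices of $M\cup\{z\}$. For $u\in M$, the triple $zuw$ is a non-edge because $u$ and $w$ lie in different components. If $u,v\in M$ are adjacent in $\Lambda$, then $uvw$ is a non-edge by (i). If $u,v\in M$ are distinct and non-adjacent, then they have a common neighbour $y$ in $\Lambda$, as $\Lambda[M]$ is connected and $P_4$-free. Now $uyv$ is an edge by (ii), while $uyw$ and $vyw$ are non-edges. Since $\{u,v,y,w\}$ does not span exactly two edges, $uvw$ is a non-edge. This proves the claim.

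Together with the uniformity of $S$, the claim shows that $M\cup\{z\}$ is uniform. It is a proper subset of $S$, so $|M|=1$ by minimality. This holds for every component, so $\Lambda$ has no edges. But then $S\setminus\{z\}$ is a uniform set with at least three vertices, contradicting the minimality of $S$.
\end{proof}

\section{Open problems}\label{sec:open}

Finite induced-saturated $k$-graphs exist for all non-trivial $H$ precisely when $k\ge4$. For $k=3$, Theorem~\ref{thm:colours} leaves only those $H$ that have both a pair lying in no edge and a pair lying in no non-edge. Two such pairs must be disjoint, and their union induces a copy of $T$.

\begin{problem}
Is $T$ the only $3$-graph with an edge and a non-edge that has no finite induced-saturated $3$-graph?
\end{problem}

Our construction loses a factor of $\exp(O((\log\log n)^2))$ in the codegree. We do not know whether some unbounded loss is necessary.

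\begin{problem}
Let $k\ge4$. For which $k$-graphs $H$ is there an $\varepsilon>0$ such that $\varepsilon n$-strongly $H$-induced-saturated $k$-graphs on $n$ vertices exist for arbitrarily large $n$?
\end{problem}

For graphs, the gadgets in our construction are attached along independent sets and contain many false twins. This accounts for two of the hypotheses of Theorem~\ref{thm:graphs}, and it is natural to ask how far they can be relaxed.

\begin{problem}
For which graphs $H$ are there $n^{1-o(1)}$-strongly $H$-induced-saturated graphs on $n$ vertices for all large $n$?
\end{problem}

\end{document}
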